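\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of uniqueness for general sources and initial states in fractional diffusion equations and systems of irrational order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janno proved that in a fractional diffusion equation of irrational order $\alpha$, the flux through a part of the boundary, recorded after the source has stopped, determines a general source $f(t,x)$ together with the initial state. He also proved this for a coupled system observed through one component. A single short, self-contained proof of both theorems is given. It rests on the fact that a nonzero convergent power series in two variables cannot vanish along the curve $(s,s^\alpha)$. The smoothness and summability conditions on the unknowns and the inequalities on the lower order coefficients turn out to be unnecessary.
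\end{abstract}

\section{Introduction}

Time-fractional diffusion equations (FDE) describe transport in media with memory. Because of the memory, a source that acts only up to a time $t_0$ leaves a trace in the state $u$ at all later times. One may therefore try to identify it from the {\it a posteriori} data
\begin{equation}\label{data}
\frac{\partial}{\partial\nu}u(t,x),\quad t\in(t_0,t_1),\; x\in\Gamma,
\end{equation}
where $\Gamma$ is a part of the boundary and $\nu$ is the outer normal.

For sources that are products of a function of $t$ and a function of $x$, this problem was studied by Janno and Kian \cite{JK}. By analyticity in time, vanishing data make the Laplace transform of the flux an entire function, so its jump across the negative real axis is zero. When the order $\alpha$ is irrational, the whole product is determined. Cheng, Jin, Kian and Li \cite{CJKL} applied this method to sparse data on a disk.

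Another approach to product sources uses expansions of the state as $t\to\infty$. It is due to Yamamoto \cite{Y} and was extended to unknown initial states by Loreti, Sforza and Yamamoto \cite{LSY}. Ashurov and Yamamoto \cite{AY} expanded the Laplace transform of a scalar observation in the powers $s^{j+n\alpha}$ as $s\to0^+$. Comparing coefficients, they determined an irrational order and the temporal factor of the source.

Janno \cite[Theorems 2 and 3]{J} removed the product structure. He showed that for irrational $\alpha$ the data \eqref{data} determine a general source and the initial state, both for one FDE and for a system of two. His proof, the only one we know of, starts from a series representation of the state and estimates of Prabhakar functions. It continues the jump of the Laplace transform to infinitely many branches and uses the density of an irrational rotation to gain a new variable. It then differentiates any number of times in that variable and computes residues, treating simple and double poles separately for the system.

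The purpose of this paper is to prove these two theorems more simply. Write either problem as $D_t^\alpha(w-w_0)+Aw=g$ with the observation $Bw$, and let $G$ be the Laplace transform of $g$. If the data vanish, then
\begin{equation}\label{idea}
B(z+A)^{-1}\big(sG(s)+zw_0\big)=sH(s)\quad\mbox{for } z=s^\alpha,
\end{equation}
where $G$ and $H$ are entire. The exponents $j+n\alpha$ are pairwise distinct, so \eqref{idea} must hold for {\it independent} $s$ and $z$. The right-hand side has no poles in $z$, and this forces $w_0=0$ and $G=0$. None of the steps listed in the previous paragraph is needed. The analyticity in time is also proved here, from a single resolvent bound.

Several ingredients are borrowed. The reduction to an entire transform comes from \cite{JK,J}, and the idea that irrationality supplies an additional variable comes from \cite{J}. Comparison of powers is the method of \cite{Y,LSY,AY}, of which \cite{AY} is closest to our Lemma \ref{lemirr}. Condition \eqref{FH} below is the Fattorini--Hautus test of control theory \cite{F,H}, and the contour deformation in Theorem \ref{thmdirect} is standard for parabolic Volterra equations \cite{P}. Our contribution is to read \eqref{idea} as an identity in two variables, which handles sources, initial states and systems at once.

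\section{Formulation of problems}

If $N=1$, let $\Omega=(0,\pi)$ and $\Gamma=\{0\}$. If $N\ge2$, let $\Omega\subset\R^N$ be a bounded Lipschitz domain and $\Gamma$ a nonempty open subset of $\partial\Omega$. As in \cite{J}, the boundary is supposed to be so regular that the Dirichlet Laplacian has the domain $H^2(\Omega)\cap H_0^1(\Omega)$; class $C^2$ is enough. The direct problem is
\begin{align}
&D_t^\alpha(u-\varphi)-\kappa\Delta u+cu+av=f, && u|_{\partial\Omega}=0, && u|_{t=0}=\varphi,\label{equ}\\
&D_t^\alpha(v-\psi)-\varkappa\Delta v+dv+bu=\chi, && v|_{\partial\Omega}=0, && v|_{t=0}=\psi,\label{eqv}
\end{align}
in $(0,\infty)\times\Omega$. Here $0<\alpha<1$, $\kappa,\varkappa>0$, the constants $a,b,c,d$ are arbitrary, and
$$
D_t^\alpha=\frac{d}{dt}I_t^{1-\alpha},\qquad I_t^\beta q(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}q(\tau)\,d\tau,\quad\beta>0.
$$
Fix $0<t_0<t_1$ and suppose that the sources vanish for $t>t_0$. The inverse problems of \cite{J} are the following.

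\medskip\noindent
IP1: For $a=0$, determine $f$, $\varphi$ and $u$ in \eqref{equ} from the data \eqref{data}.

\medskip\noindent
IP2: For $a\ne0$, determine $f,\chi$, $\varphi,\psi$ and $u,v$ in \eqref{equ}, \eqref{eqv} from the data \eqref{data}.

\medskip
Both problems are linear, so uniqueness means that zero data admit only the zero solution. Section \ref{secspaces} puts them in a common operator form. Section \ref{secdirect} shows that the state is analytic for $t>t_0$, and Section \ref{secinv} proves uniqueness.

\section{Functional spaces}\label{secspaces}

For IP1 put $m=1$, $w=u$, $w_0=\varphi$, $g=f$, $K=\kappa$ and $M=c$. For IP2 put $m=2$, $w=(u,v)$, $w_0=(\varphi,\psi)$, $g=(f,\chi)$ and
$$
K=\begin{pmatrix}\kappa&0\\0&\varkappa\end{pmatrix},\qquad M=\begin{pmatrix}c&a\\b&d\end{pmatrix}.
$$
We use the complex spaces $X=L_2(\Omega)^m$, with the norm $\|\cdot\|$, and $X_1=(H^2(\Omega)\cap H_0^1(\Omega))^m$. On $X_1$ define
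$$
A_0=-K\Delta,\qquad A=A_0+M,\qquad B\xi=\frac{\partial\xi_1}{\partial\nu}\Big|_\Gamma,
$$
where $\xi_1$ is the first component of $\xi$. The operator $A_0$ is self-adjoint and positive definite in $X$, and $A_0^{-1}$ is compact. We give $X_1$ the norm $\|A_0\xi\|$, which is equivalent to the $H^2$ norm. Then $B$ is bounded from $X_1$ to $Y$, where $Y=L_2(\Gamma)$ if $N\ge2$ and $Y=\C$ if $N=1$.

Let $\lambda_1<\lambda_2<\ldots$ be the distinct Dirichlet eigenvalues of $-\Delta$, and let $P_k$ be the orthogonal projections onto the eigenspaces, applied to each component. They commute with $A$ and sum to the identity. On $P_kX$ the operator $A$ is multiplication by the $m\times m$ matrix
$$
A_k=\lambda_kK+M.
$$

We recall the analytic Fredholm theorem \cite[Theorem VI.14]{RS}. If $T(z)$ is an entire family of compact operators in a Hilbert space and $I+T(z)$ is invertible for some $z$, then it is invertible outside a discrete set and its inverse is meromorphic in $\C$.

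\begin{lemma}\label{lemres}
The function $R(z)=(z+A)^{-1}$ is meromorphic in $\C$ with values in the space $\mathcal B(X,X_1)$ of bounded operators. If $\re z\ge0$ and $|z|>2\|M\|$, then $R(z)$ exists and $\|R(z)\|_{\mathcal B(X,X_1)}\le2$.
\end{lemma}

\noindent{\it Proof}. For such $z$ the operator $z+A_0:X_1\to X$ is bijective, and
$$
\|(z+A_0)\xi\|^2\ge|z|^2\|\xi\|^2+\|A_0\xi\|^2,\quad\xi\in X_1.
$$
Hence $\|(z+A_0)^{-1}\|_{\mathcal B(X,X_1)}\le1$ and $\|M(z+A_0)^{-1}\|_{\mathcal B(X,X)}\le\frac12$. The bound follows from $R(z)=(z+A_0)^{-1}(I+M(z+A_0)^{-1})^{-1}$. Since $z+A=(I+(z+M)A_0^{-1})A_0$ for every $z\in\C$, the Fredholm theorem shows that $R$ is meromorphic. \hfill$\Box$

\section{Direct problem}\label{secdirect}

In this notation the direct problem reads
\begin{equation}\label{eqw}
D_t^\alpha(w-w_0)+Aw=g,\quad t>0.
\end{equation}
Our only assumptions on the initial state and the source are
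\begin{equation}\label{ass}
w_0\in X,\qquad g\in L_1((0,\infty);X),\qquad g(t)=0\ \mbox{ for } t>t_0.
\end{equation}
By a {\it solution} we mean a function $w$ that lies in $L_1((0,T);X)$ for every $T>0$ and whose projections $w_k=P_kw$ satisfy
\begin{equation}\label{volt}
w_k=P_kw_0+I_t^\alpha(P_kg-A_kw_k),\quad k\in\N.
\end{equation}
This includes the strong solutions considered in \cite{J}. Indeed, they lie in $C([0,T];X)\cap L_1((0,T);X_1)$, so $I_t^{1-\alpha}(w-w_0)$ is continuous and vanishes at $t=0$. Integrating \eqref{eqw} gives $I_t^{1-\alpha}(w-w_0)=I_t^1(g-Aw)$. Applying $I_t^\alpha$, then $\frac d{dt}$ and then $P_k$ gives \eqref{volt}.

With the principal branches of the powers, set
$$
G(s)=\int_0^{t_0}e^{-st}g(t)\,dt,\qquad W(s)=R(s^\alpha)\big(G(s)+s^{\alpha-1}w_0\big).
$$
The function $G$ is entire, and $W$ is meromorphic in $\C\setminus(-\infty,0]$ with values in $X_1$. Formally, $W$ is the Laplace transform of $w$. We integrate $w$ twice in order to make the inversion integral absolutely convergent.

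\begin{theorem}\label{thmdirect}
Assume \eqref{ass}. Let $w$ be a solution of \eqref{eqw} and let $y=I_t^2w$, extended by zero to $t<0$. There is $\sigma>0$ such that
\begin{equation}\label{inv}
y(t)=\frac1{2\pi i}\int_{\re s=\sigma}e^{st}s^{-2}W(s)\,ds,\quad t\in\R,
\end{equation}
with absolute convergence in $X_1$. Moreover, $y\in C(\R;X_1)$, and $y$ and $w=y''$ are real analytic on $(t_0,\infty)$ with values in $X_1$.
\end{theorem}

\noindent{\it Proof}. Choose $\theta\in(\frac\pi2,\pi)$ with $\alpha\theta\le\frac\pi2$, and $\sigma>0$ with $(\sigma\sin\theta)^\alpha>2\|M\|$. In the sector $S=\{\sigma+re^{i\vartheta}:r\ge0,\ |\vartheta|\le\theta\}$ we have $|\Arg s|\le\theta$ and $|s|\ge\sigma\sin\theta$. Thus the bound of Lemma \ref{lemres} applies to $z=s^\alpha$. It follows that $W$ is analytic on $S$ and
\begin{equation}\label{bound}
\|W(s)\|_{X_1}\le C\max\{1,e^{-t_0\re s}\},\quad s\in S.
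\end{equation}

Fix $k$ and take $\sigma_k\ge\sigma$ with $\sigma_k^\alpha\ge2\|A_k\|$. With respect to the norm $\int_0^Te^{-\sigma_kt}\|q(t)\|\,dt$, the operator $I_t^\alpha$ has norm at most $\sigma_k^{-\alpha}$. The term $I_t^\alpha A_kw_k$ in \eqref{volt} can therefore be absorbed into the left-hand side, and the norm of $w_k$ is bounded independently of $T$. So the Laplace transform $\widehat w_k(s)$ converges absolutely for $\re s\ge\sigma_k$, and \eqref{volt} gives
$$
(s^\alpha+A)\widehat w_k(s)=P_k\big(G(s)+s^{\alpha-1}w_0\big),\quad\mbox{that is,}\quad\widehat w_k(s)=P_kW(s).
$$
The continuous function $P_ky$ thus has the transform $s^{-2}P_kW(s)$. Invert it along $\re s=\sigma_k$ and move this line to $\re s=\sigma$, which \eqref{bound} permits. The two sides of \eqref{inv} then have the same image under every $P_k$. This proves \eqref{inv}, and with it the continuity of $y$ in $X_1$.

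Let $t>t_0$. By \eqref{bound}, $e^{st}W(s)$ is bounded in $S\cap\{\re s\le\sigma\}$. Owing to the factor $s^{-2}$, Cauchy's theorem turns \eqref{inv} into
$$
y(t)=\frac1{2\pi i}\int_{\partial S}e^{s(t-t_0)}\big[e^{st_0}s^{-2}W(s)\big]\,ds.
$$
The bracket is integrable on $\partial S$ in the norm of $X_1$. For $s\in\partial S$ and complex $t$ with $|\Arg(t-t_0)|<\theta-\frac\pi2$ we have $|e^{s(t-t_0)}|\le e^{\sigma\re(t-t_0)}$. Hence the integral is an analytic function of such $t$. \hfill$\Box$

\medskip
In particular, the observation $Bw(t)$ is well defined for $t>t_0$.

\section{Uniqueness for inverse problems}\label{secinv}

\subsection{Preliminary results}

Irrationality enters only through the next lemma.

\begin{lemma}\label{lemirr}
Let $\alpha$ be irrational and let $Q(s,z)=\sum_{j,n\ge0}c_{jn}s^jz^n$, $c_{jn}\in Y$, converge absolutely near $(0,0)$. If $Q(s,s^\alpha)=0$ for all small $s>0$, then all $c_{jn}$ are zero.
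\end{lemma}

\noindent{\it Proof}. The exponents $j+n\alpha$ are pairwise distinct, and every bounded interval contains finitely many of them. If the claim fails, there is a smallest exponent $\beta$ whose coefficient is nonzero. By dominated convergence,
$$
0=s^{-\beta}Q(s,s^\alpha)=\sum_{j+n\alpha\ge\beta}c_{jn}s^{j+n\alpha-\beta}
$$
tends to that coefficient as $s\to0^+$, a contradiction. \hfill$\Box$

\medskip
Next consider the condition that every eigenvector of $A$ is observed:
\begin{equation}\label{FH}
\eta\in X_1,\quad\mu\in\C,\quad A\eta=\mu\eta,\quad B\eta=0\quad\Longrightarrow\quad\eta=0.
\end{equation}

\begin{lemma}\label{lempole}
Assume \eqref{FH}. If $\xi\in X$ and $BR(z)\xi$ does not depend on $z$, then $\xi=0$.
\end{lemma}

\noindent{\it Proof}. Suppose that $R(z)\xi$ has a pole $z_0$ of order $l\ge1$. Then $(z-z_0)^lR(z)\xi$ tends in $X_1$ to some $\eta\ne0$ as $z\to z_0$. Multiply the identities $(z+A)R(z)\xi=\xi$ and $BR(z)\xi={\rm const}$ by $(z-z_0)^l$ and pass to the limit. This gives $(z_0+A)\eta=0$ and $B\eta=0$, contrary to \eqref{FH}.

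So $R(z)\xi$ is entire. Each $P_kR(z)\xi=(z+A_k)^{-1}P_k\xi$ tends to zero at infinity and thus vanishes by Liouville's theorem. Hence $P_k\xi=0$ for all $k$. \hfill$\Box$

\medskip
To verify \eqref{FH} we need the classical unique continuation property of eigenfunctions.

\begin{lemma}\label{lemuc}
If $\zeta\in H^2(\Omega)\cap H_0^1(\Omega)$, $\lambda\in\C$, $-\Delta\zeta=\lambda\zeta$ and $\frac{\partial\zeta}{\partial\nu}=0$ on $\Gamma$, then $\zeta=0$.
\end{lemma}

\noindent{\it Proof}. Take an open ball $U$ centered on $\Gamma$ with $U\cap\partial\Omega\subset\Gamma$. By Green's formula, the extension of $\zeta$ by zero is a distributional solution of $-\Delta\zeta=\lambda\zeta$ in the connected open set $\Omega\cup U$. Such solutions are real analytic, and this one vanishes in the nonempty open set $U\setminus\overline\Omega$. \hfill$\Box$

\subsection{Uniqueness for the operator equation}

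\begin{proposition}\label{prop}
Let $\alpha$ be irrational and assume \eqref{ass} and \eqref{FH}. If a solution $w$ of \eqref{eqw} satisfies $Bw=0$ on $(t_0,t_1)$, then $w_0=0$, $g=0$ and $w=0$.
\end{proposition}

\noindent{\it Proof}. By Theorem \ref{thmdirect}, $(By)''=Bw$ vanishes on all of $(t_0,\infty)$. So $By(t)=p_0+p_1t$ there, with $p_0,p_1\in Y$. Consequently, the function
$$
H(s)=s^2\!\int_0^\infty\! e^{-st}By(t)\,dt=sp_0+p_1+s^2\!\int_0^{t_0}\!e^{-st}\big(By(t)-p_0-p_1t\big)\,dt
$$
extends from $\re s>0$ to an entire function. Applying $B$ to \eqref{inv} and using Fourier inversion, we find $BW=H$ on the line $\re s=\sigma$. By the identity theorem, $BW=H$ as meromorphic functions in $\C\setminus(-\infty,0]$.

Take an integer $l\ge0$ such that $z^lR(z)$ is analytic in a disk $|z|<\delta$, and put
$$
Q(s,z)=z^l\Big[BR(z)\big(sG(s)+zw_0\big)-sH(s)\Big].
$$
Inserting the Taylor series of $z^lR(z)$, $G(s)$ and $H(s)$, we see that $Q$ is a double power series, absolutely convergent for $s\in\C$ and $|z|<\delta$. For small $s>0$,
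$$
Q(s,s^\alpha)=s^{l\alpha+1}\big(BW(s)-H(s)\big)=0.
$$
Lemma \ref{lemirr} gives $Q=0$. By analytic continuation in $z$,
\begin{equation}\label{key}
BR(z)\big(sG(s)+zw_0\big)=sH(s)
\end{equation}
for all $s\in\C$ and all $z$ that are not poles of $R$.

Setting $s=0$ in \eqref{key} gives $BR(z)w_0=0$, so $w_0=0$ by Lemma \ref{lempole}. For each $s\ne0$, \eqref{key} now reads $BR(z)G(s)=H(s)$, so $G(s)=0$ by the same lemma. Therefore $g=0$. Finally, $W=0$, and \eqref{inv} gives $w=0$. \hfill$\Box$

\subsection{Uniqueness for IP1}

\begin{theorem}\label{thmip1}
Let $\alpha$ be irrational, $a=0$ and $\varphi\in L_2(\Omega)$. Let $f\in L_1((0,\infty);L_2(\Omega))$ vanish for $t>t_0$. If a solution $u$ of \eqref{equ} satisfies $\frac{\partial u}{\partial\nu}=0$ on $(t_0,t_1)\times\Gamma$, then $f=0$, $\varphi=0$ and $u=0$.
\end{theorem}

\noindent{\it Proof}. The eigenvectors of $A=-\kappa\Delta+c$ are Dirichlet eigenfunctions of $-\Delta$. So \eqref{FH} holds by Lemma \ref{lemuc}, and Proposition \ref{prop} applies. \hfill$\Box$

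\subsection{Uniqueness for IP2}

For the system, the eigenvalues of the matrix $A_k$ are
$$
\breve\lambda_k,\ \hat\lambda_k=\frac12\left[(\kappa+\varkappa)\lambda_k+c+d\pm\sqrt{\big((\kappa-\varkappa)\lambda_k+c-d\big)^2+4ab}\,\right].
$$
As in \cite[Theorem 3]{J}, we assume
\begin{equation}\label{sep}
\{\breve\lambda_k,\hat\lambda_k\}\cap\{\breve\lambda_n,\hat\lambda_n\}=\emptyset\quad\mbox{for } k\ne n.
\end{equation}
The equality $\breve\lambda_k=\hat\lambda_k$ is allowed.

\begin{theorem}\label{thmip2}
Let $\alpha$ be irrational, $a\ne0$ and $\varphi,\psi\in L_2(\Omega)$, and assume \eqref{sep}. Let $f,\chi\in L_1((0,\infty);L_2(\Omega))$ vanish for $t>t_0$. If a solution $(u,v)$ of \eqref{equ}, \eqref{eqv} satisfies $\frac{\partial u}{\partial\nu}=0$ on $(t_0,t_1)\times\Gamma$, then $f=\chi=0$, $\varphi=\psi=0$ and $u=v=0$.
\end{theorem}

\noindent{\it Proof}. Let $\eta=(\eta_1,\eta_2)\in X_1$ satisfy $A\eta=\mu\eta$ and $B\eta=0$. Then $(A_k-\mu)P_k\eta=0$ for every $k$. By \eqref{sep}, the matrix $A_k-\mu$ is singular for at most one $k$, so $\eta=P_k\eta$ for some $k$. Thus $-\Delta\eta_1=\lambda_k\eta_1$, and Lemma \ref{lemuc} gives $\eta_1=0$. The first row of $A\eta=\mu\eta$ becomes $a\eta_2=0$, whence $\eta=0$. So \eqref{FH} holds and Proposition \ref{prop} applies. \hfill$\Box$

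\medskip\noindent
{\bf Remark 1}. Theorems \ref{thmip1} and \ref{thmip2} contain Theorems 2 and 3 of \cite{J}. There the solution is strong, the sources are bounded in time, and the unknowns satisfy additional spatial smoothness and summability conditions. It is also required there that $c,d\ge0$ and, for IP2, that $ab\le\min\{c^2,d^2\}$ and all $\breve\lambda_k,\hat\lambda_k$ be real.

\medskip\noindent
{\bf Remark 2}. Neither \eqref{FH} nor irrationality can be dropped from Proposition \ref{prop}. If $\eta\ne0$ violates \eqref{FH}, then $w(t)=\sum_{n\ge0}\frac{(-\mu t^\alpha)^n}{\Gamma(1+n\alpha)}\eta$ is a solution with $w_0=\eta$, $g=0$ and $Bw=0$.

If $\alpha=j/n$ with $j,n\in\N$, take a nonzero $\rho\in C_c^\infty((0,t_0)\times\Omega)^m$ and put
$$
w=\sum_{l=0}^{n-1}(D_t^\alpha)^l(-A)^{n-1-l}\rho,\qquad g=\partial_t^j\rho-(-A)^n\rho.
$$
On smooth functions that vanish near $t=0$ we have $(D_t^\alpha)^n=\partial_t^j$, so $D_t^\alpha w+Aw=g$ by telescoping. The state $w$ vanishes near $\partial\Omega$, hence $Bw=0$ for all $t$. The source $g$ is smooth and supported in $(0,t_0)\times\Omega$. It is nonzero, since otherwise every $P_k\rho$ would solve a homogeneous linear ordinary differential equation with zero initial data, forcing $\rho=0$.

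\end{document}
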